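\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\H{{\mathcal H}}
\def\D{{\mathcal D}}
\def\A{{\mathcal A}}
\def\O{{\mathcal O}}
\def\V{{\mathcal V}}
\def\e{\varepsilon}
\def\de{\delta}
\def\p{\partial}
\def\T{\Theta}
\def\vt{\vartheta}
\def\ba{{\bf a}}
\def\bc{{\bf c}}
\def\bh{{\bf h}}
\def\sgn{{\rm sgn}}
\def\av#1{\langle #1\rangle}
\def\tc#1#2{\theta\left[\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Jacobi's formula for a pair of theta constants]
{Jacobi's derivative formula for a pair of theta constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
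Grushevsky and Salvati Manni generalized Jacobi's derivative formula
by equating a determinant, formed from the derivatives of two second
order theta constants of genus $g$, to a sum of squares of jacobian
determinants. Both sides of their identity contain derivatives. We
evaluate them as an explicit polynomial in theta constants for all
$g\le5$. We prove that second order theta constants suffice for such a
formula if and only if $g\le3$, that there is no polynomial formula
for $g\ge11$, and that for large $g$ there is none with
characteristics of any fixed denominator.
\end{abstract}

\maketitle

\section{Definitions and notations}
Let $\H_g$ be the Siegel upper half-space and $\Gamma_g=Sp(2g,\Z)$.
For $\e,\de\in\Q^g$ put
$$
\tc\e\de(\tau,z)=\sum_{x\in\Z^g+\e/2}
\exp\pi i\left({}^tx\tau x+{}^tx(2z+\de)\right).
$$
The argument $z=0$ is omitted. The constants with
$\e,\de\in\frac2N\Z^g$, where $N$ is even, are said to have {\it
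denominator $N$}. By {\it theta constants} without qualification we
mean those with $\e,\de\in\{0,1\}^g=\F_2^g$. Such a characteristic is
even or odd according to the parity of $\e\cdot\de$. The {\it second
order theta constants} are $\T[\e](\tau)=\tc\e0(2\tau)$. The {\it
jacobian determinant} $D(m_1,\dots,m_g)$ of $g$ odd characteristics is
$\pi^{-g}$ times the determinant of the gradients at $z=0$ of the
corresponding theta functions.

Let $\D$ be the symmetric matrix of operators with entries
$\p/\p\tau_{ii}$ on the diagonal and $\frac12\p/\p\tau_{ij}$ off it.
We set
$$
J(f_0,f_1)=\det\Big(\frac2{\pi i}(f_0\D f_1-f_1\D f_0)\Big)
=\Big(\frac2{\pi i}\Big)^gf_0^{2g}\det\D(f_1/f_0).
$$
The forms $J(\T[\de],\T[\e])$, $\e\ne\de$, have weight $g+2$. Up to
constants they are permuted transitively by $\Gamma_g$, so it is
enough to study $J_g=J(\T[0],\T[e_1])$, where $e_1=(1,0,\dots,0)$. The
main theorem of Grushevsky and Salvati Manni \cite{gsm} says that
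\begin{equation}\label{gsm}
2^{g^2}J_g=\sum D(m_1,\dots,m_g)^2,
\end{equation}
the sum being over all sets of $g$ odd characteristics of the form
$[e_1,\de]$. This was extended to higher level in \cite{gsm2}, and
related vector-valued forms are studied in \cite{gauss}.

Jacobi's original formula
$D([1,1])=-\tc00\tc01\tc10$ has a feature that (\ref{gsm}) lacks: one
side is free of derivatives. For $g=1,2$ the sum in (\ref{gsm}) has a
single term, and the formulas of Jacobi and Rosenhain turn it into a
polynomial in the $\T[\e]$, as noted in \cite[\S6]{gsm}. For $g\le5$
the formulas of Frobenius \cite{frob} and Fay \cite{fay} evaluate the
jacobian determinants of azygetic sets of characteristics. They do not
apply to (\ref{gsm}) when $g\ge3$: there the sets are syzygetic, and
the determinants are not polynomials in theta constants \cite{ig80}.
For $g=3$ the structure theorem of Runge \cite{runge} implies that
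$J_3$ is a polynomial in the $\T[\e]$, without exhibiting one.
Derivative formulas on the hyperelliptic locus are given in
\cite{bern}.

In this paper we remove the derivatives from one side of (\ref{gsm})
in the whole classical range $g\le5$ (theorem \ref{main}). For
instance, in genus 3 let $A_k,B_k,C_k$ be the sums over
$\alpha\in\F_2^2$ of the $2k$-th powers of $\tc{0\,00}{0\,\alpha}$,
$\tc{0\,00}{1\,\alpha}$, $\tc{1\,00}{0\,\alpha}$ respectively. Then
\begin{equation}\label{g3}
3\sum D(m_1,m_2,m_3)^2=A_1B_1C_3+A_1B_3C_1-A_3B_1C_1.
\end{equation}
It is natural to hope for such a formula in every genus, and we show
that this is impossible. The form $J_g$ is a polynomial in the second
order theta constants exactly when $g\le3$ (theorem \ref{second}). It
is not a polynomial in theta constants for $g\ge11$ (theorem
\ref{first}), nor in those of denominator $N$ for $g\ge8N^2$, although
some power of it is always a polynomial in theta constants (theorem
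\ref{level}). We do not decide whether $J_g$ is a polynomial in theta
constants for $6\le g\le10$.

The formulas are proved by means of the known slopes of Siegel modular
forms. In genus 5 we apply these also to the theta components of
Fourier--Jacobi coefficients, a device used in \cite{br}. The frames
of section 3 belong to the theory of the real Clifford group
\cite{nrs}. Theorem \ref{second} rests on the failure of the second
order theta map to be an immersion at reducible points, found by
Salvati Manni \cite{sm94} (see also \cite{osm}). The use of
representations by sums of squares to exclude a form from the ring of
theta constants goes back to Igusa \cite{ig81}.

\section{The action of the modular group}
If $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in
Sp(2g,\R)$ and $f_i(M\tau)=j(\tau)\tilde f_i(\tau)$ for $i=0,1$, the
chain rule gives
\begin{equation}\label{trans}
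J(f_0,f_1)(M\tau)=j(\tau)^{2g}\det(C\tau+D)^2J(\tilde f_0,\tilde f_1)(\tau).
\end{equation}
A linear substitution in $f_0,f_1$ multiplies $J$ by the $g$-th power
of its determinant.

Write $q^T=\exp(\frac{\pi i}2{\rm tr}\,T\tau)$. For
$0\ne\beta\in\F_2^g$ let $J^\beta$ be the form attached to the two
series $\sum q^{x\,{}^tx}$, taken over $x\in\Z^g$ with $\beta\cdot x$
even and odd respectively. The inversion $\tau\mapsto-\tau^{-1}$
followed by a translation takes $J(\T[\de],\T[\e])$ to a multiple of
$J^{\e+\de}$, and $GL(g,\Z)$ permutes the $J^\beta$ transitively. The
graded rings of theta constants that we consider are stable under
$\Gamma_g$, so membership in them can be tested on any $J^\beta$.

The matrix defining $J^\beta$ is $\sum(x+y)\,{}^t(x-y)\,
q^{x\,{}^tx+y\,{}^ty}$, with $\beta\cdot x$ odd and $\beta\cdot y$
even, because the cross terms cancel under $y\mapsto-y$. Hence
\begin{equation}\label{fourier}
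J^\beta=\frac1{g!}\sum_{X,Y}\det(X+Y)\det(X-Y)\,q^{{}^tXX+{}^tYY},
\end{equation}
where $X,Y$ are integral $g\times g$ matrices, all entries of $X\beta$
are odd, and all entries of $Y\beta$ are even. Only positive definite
exponents occur. The same holds for any pair of linear combinations of
the $\T[\e]$, so $J_g$ is a cusp form.

\smallskip
From here to the end of section 5 we put $n=g-1$, $f_0=\T[0]$,
$f_1=\T[e_1]$, and we measure orders of vanishing in the variable
$\omega=2\tau$. Let $F$ be a modular form in $\omega$ for a subgroup of
finite index, with a multiplier of finite order. Given a primitive
$v=(v',v'')\in\Z^{2g}$, choose $M\in\Gamma_g$ taking $(e_g,0)$ to $v$.
The {\it order of $F$ along $v$} is the least exponent of
$\exp(2\pi i\omega_{gg})$ in $F|M$.

A non-zero form of weight $k$ for the full group $\Gamma_g$ has order
at most $k/s_g$, where
$$
s_1=12,\quad s_2=10,\quad s_3=9,\quad s_4=8,\quad s_5=54/7.
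$$
See \cite{sm92} for $g=4$, \cite{fgsv} for $g=5$, and
\cite[\S1.5]{br} for the whole list. Applying this to a power of the
product of the translates of $F$, we get
\begin{lm}\label{slope}
If $F\ne0$ has weight $k$, and order at least $o(v\bmod2)$ along each
primitive $v$, then
$\sum_{0\ne v\in\F_2^{2g}}o(v)\le(4^g-1)k/s_g$.
\end{lm}

The constant $f_0$ vanishes along $v$ when $v'\cdot v''$ is odd, and
$f_1$ when $v'\cdot v''+v'_1$ is odd. In these cases all exponents lie
in $\frac18+\Z$. Put $\eta=(0,e_1)$. We divide the primitive vectors
into four types:
\begin{center}
\begin{tabular}{c|l|c}
type&&classes mod 2\\ \hline
I&neither $f_i$ vanishes, and $v\not\equiv\eta$&$4^n+2^n-2$\\
II&both vanish&$4^n-2^n$\\
III&exactly one vanishes&$2\cdot4^n$\\
IV&$v\equiv\eta\bmod 2$&$1$
\end{tabular}
\end{center}
The vector $(e_1,0)$ has type III. For $g\ge2$ the vector $(e_g,0)$
has type I, and type II is reached by an element $M_0\in SL(2,\Z)$,
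acting on the last coordinate of $\omega$, which turns $\tc00$ into
$\tc10$.

Let $\Gamma\subset Sp(2g,\Q)$ be generated by
\begin{itemize}
\item[(a)] $SL(2,\Z)$, acting on the first coordinate of $\tau$;
\item[(b)] the theta group $\Gamma_n(1,2)$, acting on the last $n$
coordinates of $\omega$;
\item[(c)] the translation $\tau_{1g}\mapsto\tau_{1g}+1$, and the
element of $GL(g,\Z)$ that substitutes $x_1+x_g$ for $x_1$ in the
theta series (if $g\ge2$).
\end{itemize}
Let $\Gamma'$ be the subgroup obtained by allowing in (a) only
matrices with even lower left entry.

\begin{lm}\label{group}
In the variable $\omega$, the group $\Gamma'$ is the stabilizer in
$\Gamma_g$ of the unordered pair of characteristics $[0,0],[e_1,0]$.
It is transitive on each type. If all forms in a $\Gamma$-stable space
have order at least $b$ along type III, then they have order at least
$4b$ along type IV.
\end{lm}
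\begin{proof}
The generators of $\Gamma'$ are integral in $\omega$ and preserve the
pair. For orthogonal $v,w$ let $E(v,w)$ be the symplectic map
$x\mapsto x+(x,v)w+(x,w)v$. Conjugating (c) by (b) we obtain
$E((e_1,0),2w)$ and $E(\eta,w)$ for all standard basis vectors $w$ of
$\Z^{2n}$. So $\Gamma'$ contains the elementary generators of
$\Gamma_g(2)$ \cite[Appendix to II.5]{mum}. Modulo 2, the group (b)
and the $E(\eta,w)$ give the Levi factor and the unipotent radical of
the stabilizer of $\eta$ in the orthogonal group of $v'\cdot v''$. The
transvection along $\eta$ comes from (a) and exchanges the two
characteristics. This proves the first claim, and Witt's theorem gives
the second. For the third, note that the inversions in the first
coordinate of $\tau$ and of $\omega$ differ by a rescaling that
multiplies $\omega_{11}$ by 4.
\end{proof}

\section{Some algebra of frames}
We index the coordinates of $\C^{2^n}$ by $\alpha\in\F_2^n$, and write
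$a\cdot b$ for the standard bilinear form. For a characteristic
$x=[x',x'']\in\F_2^{2n}$ let
$(P_xa)_\alpha=(-1)^{\alpha\cdot x'}a_{\alpha+x''}$. These operators
commute up to sign. Those with $x$ even form a basis of the symmetric
matrices, and those with $x$ odd a basis of the skew ones.

Let $G$ be an $n$-dimensional subspace of $\F_2^{2n}$ consisting of
even characteristics. The $P_x$, $x\in G$, commute, and their common
eigenvectors form a real orthonormal basis, unique up to order and
signs. We call it the {\it frame} of $G$. Every $P_y$ permutes each
frame up to signs. The standard basis is the frame of
$G_0=\{[x',0]\}$.

Each hyperplane of $G$ lies in exactly one other such subspace, which
we call a {\it neighbor} of $G$. The resulting graph is connected, and
$\sgn(G)=(-1)^{n-\dim G\cap G_0}$ takes opposite values on neighbors.
Let $\O$ be the group generated by the affine permutations of the
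coordinates and by the matrix
$H=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$
acting on the last index. It permutes the $\pm P_x$ through the full
orthogonal group of $x'\cdot x''$. So it is transitive on frames and
on odd characteristics. The affine permutations preserve $\sgn$, and
$H$ reverses it.

For $a\in\C^{2^n}$ we define functions $p_k(a)$ of $G$, and for any
function $\varphi$ of $G$ its alternating sum:
$$
p_k(a)=2^{-n}\sum_{r\in\text{frame of }G}(r\cdot a)^{2k},\qquad
\av\varphi=\av\varphi_n=\sum_G\sgn(G)\varphi(G).
$$
Note that $p_0=1$, and that $u=p_1(a)$ does not depend on $G$.

\begin{lm}\label{degen}
Let $a_j=\bar a_j\otimes(1,1)+\xi\,\dot a_j\otimes(1,-1)$, with
$\bar a_j,\dot a_j\in\C^{2^{n-1}}$, and put $b_j=p_1(\dot a_j)$. Let
$\Pi$ be a product of $m$ factors $p_{k,j}=p_k(a_j)$ whose indices
$k\ge1$ add up to $d$. Then
$$
\av\Pi_n=\big\langle2^{n-1}(\Pi+\xi^2\de_2\Pi)
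-2^{d-m}(\Pi+\xi^2\de_1\Pi)\big\rangle_{n-1}+O(\xi^4).
$$
Here the right side is evaluated at the $\bar a_j$, and $\de_1,\de_2$
are the derivations with $\de_1p_{1,j}=b_j$, $\de_1p_{k,j}=0$ for
$k>1$, and $\de_2p_{k,j}=\binom{2k}2b_jp_{k-1,j}$.
\end{lm}
\begin{proof}
Let $y=[0,e_n]$. A subspace containing $y$ is $\bar G\oplus\F_2y$. Its
sign is $-\sgn(\bar G)$, and its frame consists of the vectors
$r\otimes(1,\pm1)/\sqrt2$, with $r$ in the frame of $\bar G$. For it
$p_k(a)=2^{k-1}(p_k(\bar a)+\xi^{2k}p_k(\dot a))$.

Every other $G$ is the neighbor of a unique $\bar G\oplus\F_2y$,
across the graph of a linear map $l:\bar G\to\F_2y$. Its sign is
$\sgn(\bar G)$. Its frame consists of the vectors
$\frac12(r\otimes(1,1)\pm r_l\otimes(1,-1))$, where the eigenvalues of
the frame vector $r_l$ are those of $r$ twisted by $l$. The scalar
products with $a$ are $r\cdot\bar a\pm\xi\,r_l\cdot\dot a$. As $l$
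runs over its $2^{n-1}$ values, $r_l$ runs over the frame of $\bar G$.
Summing over $l$ gives the term with $\de_2$.
\end{proof}

\begin{lm}\label{sums}
Let unprimed and primed symbols refer to two vectors in $\C^{2^n}$.
For $n=1,2,3$
\begin{equation}\label{one}
\av{p_{n+2}}=(2^{n+1}-1)u\av{p_{n+1}},\qquad
\av{p_2p_n}=u\av{p_{n+1}}.
\end{equation}
Moreover
\begin{align}
\av{p_3p_2'}&=5u\av{p_2p_2'}+2u'^2\av{p_3}&&\text{for }n=2,\label{two}\\
2\av{p_3p_3'}&=15\big(u\av{p_2p_3'}+u'\av{p_3p_2'}\big)&&\text{for }n=3.
\label{three}
\end{align}
\end{lm}
\begin{proof}
Let $\A$ be the operator of summation over the neighbors. The
neighbors of the standard frame are
$\{(e_\alpha\pm e_{\alpha+s})/\sqrt2\}$, $s\ne0$. The binomial theorem
gives, at $G_0$ and hence by transitivity everywhere,
\begin{equation}\label{adj}
\A p_k=2^{n-k}\sum_{j=0}^k\binom{2k}{2j}p_jp_{k-j}-2^{k-1}p_k
\qquad(k\ge1).
\end{equation}
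Since neighbors have opposite signs,
$\av{\A\varphi\cdot\psi+\varphi\cdot\A\psi}=0$. For
$(\varphi,\psi)=(p_3,p_2')$ and $(p_3,p_3')$ this is (\ref{two}) and
(\ref{three}). For $(p_{n+2},1)$ and $n=1,2,3$ it reads
\begin{gather*}
\av{p_3}=3u\av{p_2},\qquad 9\av{p_4}=28u\av{p_3}+35\av{p_2^2},\\
17\av{p_5}=45u\av{p_4}+210\av{p_2p_3}.
\end{gather*}
It remains to prove the first formula of (\ref{one}) for $n=2,3$.

For $n=3$ the 15 frames of sign $+1$ consist of the $\pm e_\alpha$ and
the vectors with entries $\pm\frac12$ supported on an affine plane.
These form a root system $E_8$. The invariants of its Weyl group of
degree less than 12 are generated by $u$ and an octic $I$. So
$\av{p_4}$ and $\av{p_5}/u$ are both multiples of $I-I\circ H$. There
are $1,7,14,8$ frames at distance $d=0,1,2,3$ from the standard one,
and on them $p_k(\sqrt8\,e_0)=2^{(3-d)(k-1)}$. At this point therefore
$u=1$, $\av{p_4}=168$ and $\av{p_5}=2520=15\cdot168$.

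Finally apply lemma \ref{degen} to $\av{p_5}_3=15\av{p_1p_4}_3$. The
terms in $\xi^2$ give
$180\av{p_4}_2=15(112u\av{p_3}_2-4\av{p_4}_2)$, that is,
$\av{p_4}_2=7u\av{p_3}_2$.
\end{proof}

\section{The derivative formulas}
The three even theta constants of genus 1 are replaced in genus $g$ by
three vectors in $\C^{2^n}$:
$$
\ba_1=e^{\pi i/4}\Big(\tc{0&0}{0&\alpha}\Big)_\alpha,\qquad
\ba_2=\Big(\tc{0&0}{1&\alpha}\Big)_\alpha,\qquad
\ba_3=\Big(\tc{1&0}{0&\alpha}\Big)_\alpha,
$$
all evaluated at $\tau$. Put $p_{k,j}=p_k(\ba_j)$ and $u_j=p_{1,j}$.
In this section $\sum$ without limits is the sum over the cyclic
permutations of $j=1,2,3$. Define
\begin{align*}
R_1&=u_1u_2u_3,\\
R_2&=\textstyle\sum p_{2,1}(u_2^2-u_3^2),\\
R_3&=\textstyle\sum p_{3,1}u_2u_3,\\
R_4&=\textstyle\sum\big(p_{4,1}(u_2^2-u_3^2)-u_1p_{3,1}(p_{2,2}-p_{2,3})\big),\\
R_5&=\textstyle\sum\big(p_{5,1}u_2u_3+2u_1p_{3,2}p_{3,3}\big).
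\end{align*}
Thus $\av{R_g}$ is a polynomial of degree $2g+4$ in theta constants.

\begin{thm}[Derivative formulas]\label{main}
For $g\le5$ we have $\av{R_g}=c_gJ_g$, where
$$
c_1=2i,\quad c_2=-24,\quad c_3=144i,\quad c_4=-17280,\quad c_5=1555200i.
$$
Moreover $\av{R_2}=2R_2(G_0)$ and $\av{R_3}=6R_3(G_0)$.
\end{thm}
By (\ref{gsm}), the case $g=3$ is formula (\ref{g3}). The proof needs
two lemmas.

\begin{lm}\label{cov}
Each element of $\Gamma$ multiplies $\av{R_g}$ and $J_g$ by the same
factor.
\end{lm}
\begin{proof}
We check the generators, using (\ref{trans}). A permutation $\sigma$
of $j=1,2,3$ multiplies $R_g$ by $(\sgn\,\sigma)^{g+1}$, and replacing
one $\ba_j$ by $i\ba_j$ multiplies it by $(-1)^g$.

(a) The translation $\tau_{11}\mapsto\tau_{11}+1$ sends $(f_0,f_1)$ to
$(f_0,if_1)$ and $(\ba_1,\ba_2,\ba_3)$ to
$e^{\pi i/4}(\ba_2,-i\ba_1,\ba_3)$. Both forms acquire the factor
$i^g$. With $j=(-i\tau_{11})^{1/2}$, the inversion acts on $(f_0,f_1)$
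by $jH$ and sends $(\ba_1,\ba_2,\ba_3)$ to $j(\ba_1,\ba_3,\ba_2)$.
Both factors are $(-1)^{g+1}j^{2g+4}$.

(b) This group is generated by $GL(n,\Z)$, by
$\omega_{gg}\mapsto\omega_{gg}+2$, and by the inversion in the last
coordinate of $\omega$. The first two fix $f_0,f_1$ and act on all
$\ba_j$ by the same affine permutation. With
$j=(-i\omega_{gg})^{1/2}$, the inversion multiplies $f_0,f_1$ by $j$
and acts on each of the three vectors by $jH$. Both factors are
$-j^{2g+4}$.

(c) These elements fix $f_0,f_1$ and two of the $\ba_j$. They act on
the third by $P_{[0,e_n]}$, which changes no $p_k$.
\end{proof}

Let $w(X,Y)=(i(X^2+Y^2),\,X^2-Y^2,\,2XY)$, so that $\sum w_1^2=0$. By
Riemann's bilinear relation, the square of the $\alpha$-th entry of
$\ba_j$ is
$\sum_{\chi\in\F_2^n}(-1)^{\alpha\cdot\chi}w_j(\T[0\chi],\T[1\chi])$.
It follows that
\begin{equation}\label{riem}
(u_1,u_2,u_3)=w(f_0,f_1),\qquad \textstyle\sum u_1^2=0,\qquad
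\sum p_{2,1}=0.
\end{equation}
The last relation is obtained first for $G_0$, and then for every $G$
because the group (b) acts through $\O$.

Now let $g\ge2$, $\xi=\exp(\pi i\tau_{gg})$, and let a bar denote
objects of genus $g-1$. Up to $O(\xi^4)$ the $\ba_j$ have the form
required in lemma \ref{degen}, and $f_i=\bar f_i+\xi^2\dot f_i$. In
the matrix defining $J_g$ the last row and column are $O(\xi^2)$, so
\begin{equation}\label{fjJ}
J_g=2i\mu\,\xi^2J_{g-1}+O(\xi^4),\qquad\text{where }
\mu=-2i(\bar f_0\dot f_1-\bar f_1\dot f_0).
\end{equation}

\begin{lm}\label{fj}
$\av{R_g}_{g-1}=2^{g-2}k_g\,\mu\,\xi^2\av{R_{g-1}}_{g-2}+O(\xi^4)$,
where $k_g=-24,\ 6,\ -60,\ 45/2$ for $g=2,3,4,5$.
\end{lm}
\begin{proof}
Each monomial of $R_g$ has $m=3$ and $d=g+2$. Let $\p=\de_2-2\de_1$,
so that
$$
\p u_j=-b_j,\qquad \p p_{k,j}=\tbinom{2k}2b_jp_{k-1,j}\quad(k\ge2).
$$
By lemma \ref{degen} we must show that, in genus $g-1$,
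$$
\av{R_g}=0,\qquad \av{\p R_g}=k_g\mu\av{R_{g-1}}.
$$
We work in this genus and drop the bars. By (\ref{riem}), the vector
$b$ is the derivative of $w$ at $(f_0,f_1)$ in the direction
$(\dot f_0,\dot f_1)$. Hence $\sum u_1b_1=0$, and
$u_1b_2-u_2b_1=\mu u_3$ and cyclically. With $y_1=b_1u_2u_3$ and
cyclically, this gives $2y_1-y_2-y_3=\mu(u_2^2-u_3^2)$. Put
$E_j=\av{p_{g-1,j}}$. We use lemma \ref{sums} with $n=g-2$.

\smallskip
$g=2$. Here $p_{k,j}=u_j^k$, so $R_2=0$ and
$\p R_2=8\sum u_1u_2(b_1u_2-b_2u_1)=-24\mu R_1$.

\smallskip
$g=3$. Here $\sum E_1=0$ and $\av{p_{3,j}}=3u_jE_j$. So
$\av{R_3}=0$, and
$$
\av{\p R_3}=\textstyle\sum E_1(15y_1-3y_2-3y_3)
=6\sum E_1(2y_1-y_2-y_3)=6\mu\av{R_2}.
$$

$g=4$. For a vector $t$ with $\sum u_1t_1=0$ put
$$
X(t)=\textstyle\sum E_1t_1(u_2^2-u_3^2),\qquad
Y(t)=\sum u_1E_1(u_2t_2-u_3t_3).
$$
The trilinear form $\sum A_1B_1(C_2-C_3)$ is symmetric on triples with
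zero sum. So (\ref{one}) and (\ref{two}) give
\begin{align*}
\av{\textstyle\sum u_1t_1p_{2,1}(p_{2,2}-p_{2,3})}&=Y(t),\\
\av{\textstyle\sum t_1p_{3,1}(p_{2,2}-p_{2,3})}&=5Y(t)+2X(t).
\end{align*}
As $X(u)=Y(u)$ and $\av{p_{4,j}}=7u_jE_j$, we get $\av{R_4}=0$. With
$X=X(b)$ and $Y=Y(b)$,
$$
\av{\p R_4}=28X-14Y-\big(15Y-(5Y+2X)+6Y\big)=30(X-Y),
$$
and $X-Y=-2\mu\sum E_1u_2u_3=-2\mu\av{R_3}$.

\smallskip
$g=5$. Put $M_{jk}=\av{p_{3,j}p_{2,k}}$. By (\ref{riem}) and
(\ref{one}), $M_{12}+M_{13}=-u_1E_1$ and $\av{p_{5,1}}=15u_1E_1$. Then
(\ref{three}) gives
$\av{R_5}=15\sum u_2u_3(u_1E_1+M_{12}+M_{13})=0$, and
\begin{align*}
\av{\p R_5}&=15\textstyle\sum\big(E_1(3y_1-y_2-y_3)
+M_{12}(2u_3b_2-u_2b_3)+M_{13}(2u_2b_3-u_3b_2)\big)\\
&=\tfrac{45}2\textstyle\sum\big(E_1(2y_1-y_2-y_3)
-\mu u_1(M_{12}-M_{13})\big)=\tfrac{45}2\mu\av{R_4}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
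The case $g=1$ is Jacobi's formula together with (\ref{gsm}). We
proceed by induction, and bound the orders of $F=\av{R_g}-c_gJ_g$. By
lemmas \ref{group} and \ref{cov} they depend only on the type.

{\it Type I.} Since $2ic_g=2^{g-2}k_gc_{g-1}$, lemma \ref{fj} and
(\ref{fjJ}) give $F=O(\xi^4)$. The order is at least 1.

{\it Type II.} The transvection along $v$ lies in $\Gamma'$, so the
exponents of $F$, like those of $J_g$, lie in $g/4+\Z$. We claim that
the order is at least $g/4$. This holds for $J_g$, and only $g=4,5$
need an argument. The element $M_0$ turns $\T[0]^2+\T[1]^2$ in genus 1
into a multiple of $\T[0]\T[1]$. Therefore $\ba_j|M_0$ is the sum of
two eigenvectors of the skew operator $P_{[e_n,e_n]}$, with
eigenvalues $\pm i$, one of order $0$ and the other of order $1/4$.
Since $p_k(P_ya)=p_k(a)$, each $p_k$ with $k$ odd vanishes on such an
eigenvector. Thus $p_{k,j}$ has order at least $1/4$ for odd $k$. Every
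monomial of $R_4$ and $R_5$ has at least two such factors. So the
order of $F$ is at least $1/2$, and hence at least $g/4$.

{\it Types III and IV.} The translations in $\Gamma$ show that
\begin{equation}\label{exp}
F=\sum_La(L)\,q^{\Delta L\Delta},\qquad\Delta={\rm diag}(1,2,\dots,2),
\end{equation}
where $L$ is integral and semi-positive, and $L_{11}\equiv g\bmod4$.
The orders along types I and III are the least values of $L_{gg}/2$
and $L_{11}/8$. We regard $L$ as a lattice with basis
$e_1,\dots,e_g$. By lemma \ref{group}, $a(L)$ is invariant under the
changes of basis that preserve $e_1$ modulo 2.

We claim that $L_{11}\ge g$ whenever $a(L)\ne0$. Again only $g=4,5$
are in question. The terms with $L_{11}=g-4$ form a Fourier--Jacobi
coefficient $\phi(\omega',z)$ of genus $n$. For $g=4$ it is
independent of $z$. For $g=5$ it is $\tc00(\omega',z)$ times a
function of $\omega'$, by invariance under $e_j\mapsto e_j+e_1$. The
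form $\phi(\omega',0)$ has weight $g+2<8$. It has order at least 1
along every vector, because vectors in the last $n$ coordinates have
type I or II. So it vanishes by lemma \ref{slope}, and $\phi=0$.

The orders of $F$ along the four types are thus at least
\begin{equation}\label{orders}
1,\qquad g/4,\qquad g/8,\qquad g/2.
\end{equation}
For $g=2,3,4$ the sum in lemma \ref{slope} is $8$, $40\frac12$, $192$,
whereas the bound is $6$, $35$, $191\frac14$. Hence $F=0$. For $g=5$
this count is not enough, and we use proposition \ref{five} below.

Finally, (\ref{adj}) and (\ref{riem}) give $\A R_g=-(2^n-1)R_g$ for
$g=2,3$. On our connected bipartite graph of valency $2^n-1$ this
forces $R_g(G)=\sgn(G)R_g(G_0)$. There are 2 and 6 frames
respectively.
\end{proof}

\begin{rem}
The 35 relations proposed in \cite[\S6]{gsm} for genus 3 are
homogeneous separately in the $\T[\e]$ and in their first derivatives.
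The relation $24iJ_3=R_3(G_0)$ is destroyed by rescaling the
derivatives alone, so it is not an algebraic consequence of them.
\end{rem}

\section{A vanishing result in genus 5}
\begin{prop}\label{five}
Let $F$ be a form of genus $5$ that transforms like $J_5$ under
$\Gamma$ and has at least the orders {\rm(\ref{orders})}. Then $F=0$.
\end{prop}
\begin{proof}
In (\ref{exp}) we have $a(L)=0$ unless all non-zero vectors of $L$
have norm at least 2 and all vectors congruent to $e_1$ modulo 2 have
norm at least 5. We show that the Fourier--Jacobi coefficient $\phi_R$
of $F$ vanishes for the root lattices $R=A_4,D_4,A_3,A_2,A_1$, in this
order. Here $\phi_R$ collects the terms in which the last $r$ basis
vectors of $L$ are a fixed basis of $R$, where $r={\rm rk}\,R$.

Put $\gamma=5-r$. For $i\le\gamma$ let $\lambda_i\in R^*$ be the
projection of $e_i$ to $R\otimes\Q$, and let
$\bar L_{ij}=L_{ij}-\lambda_i\cdot\lambda_j$. Then $a(L)$ depends only
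on $\bar L$ and on the class of $\lambda$ in
$R^*/2R\times(R^*/R)^{\gamma-1}$. This gives the theta decomposition
$\phi_R=\sum_\lambda h_\lambda\vt_\lambda$. The $\vt_\lambda$ are the
theta functions of these classes, and the $h_\lambda$ are modular
forms of genus $\gamma$ and weight $7-r/2$, with exponents $\bar L$.

By Poisson summation the span $\V$ of the $h_\lambda$ is stable under
the group $\Gamma$ of genus $\gamma$. The inversion in (a) acts by the
Fourier transform on $R^*/2R$, for the pairing
$\exp(\pi i\lambda_1\cdot\lambda_1')$. The span $\V'$ of the
$h_\lambda$ with $\lambda_1\notin2R^*$ is stable under $\Gamma'$. This
is clear for all generators except
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ in (a).
That one acts by convolution with the Fourier transform of the
$R$-periodic function $\exp(\pm\pi i|\lambda_1|^2)$, and this
transform is supported on $2R^*$.

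Let $\rho$ be the largest minimal norm of a class in $R^*/R$. It equals
$\frac65,1,1,\frac23,\frac12$ for our five lattices. We bound the
orders on $\V$, assuming the vanishing in rank $r+1$ if $r\le3$.
\begin{itemize}
\item[I.] Take $\lambda_\gamma$ minimal in its class. If it is zero,
then $\bar L_{\gamma\gamma}\ge2$. If not, then $L_{\gamma\gamma}\ne2$,
since otherwise $e_\gamma$ and $R$ would span an irreducible root
lattice of rank $r+1$. In this case
$\bar L_{\gamma\gamma}\ge3-\rho\ge2$.
\item[II.] As $R$ is even, the element $M_0$ of genus $\gamma$
preserves the span of the $\vt_\lambda$. The theta decomposition of
$\phi_R|M_0$ shows that the order is at least $5/4-\rho/2$.
\item[III.] All vectors of $e_1+R$ have odd norm, hence norm at least
3. So $\bar L_{11}\ge3-\rho$. Also $\bar L_{11}\ge5-|\lambda_1|^2$,
with $\lambda_1$ minimal in its class modulo $2R$. For $A_2$ this
gives $\bar L_{11}\ge3$ on $\V'$. For $A_1$ it gives
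$\bar L_{11}\ge3$ on $\V$ and $\bar L_{11}\ge9/2$ on $\V'$.
\end{itemize}
Lemma \ref{group}, applied to $\V$, then bounds the order along type
IV. In the following table the last two columns are the two sides of
the inequality in lemma \ref{slope}.
\begin{center}
\begin{tabular}{c|c|cccc|c|c}
$R$&space&I&II&III&IV&sum&bound\\ \hline
$A_4,D_4$&$\V$&--&--&$9/40$&$9/10$&$27/20$&$5/4$\\
$A_3$&$\V$&$1$&$3/4$&$1/4$&$1$&$17/2$&$33/4$\\
$A_2$&$\V'$&$1$&$11/12$&$3/8$&$7/6$&$253/6$&$42$
\end{tabular}
\end{center}
So each of these spaces is zero.

For $A_2$ and $A_1$, the vanishing of $\V'$ implies that of $\V$.
Indeed, as a function of $\lambda_1$, both $h_\lambda$ and its Fourier
transform are then supported on $2R^*$, so $h_\lambda$ is also
$R$-periodic. For $A_2$ we have $R\not\subset2R^*$, and $h_\lambda=0$.
For $A_1$ the components at the two classes of $R/2R$ are equal. Their
exponents $\bar L_{11}$ are 1 and 3 modulo 4, so again they vanish.

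It remains to treat $\V'$ for $R=A_1$. The two classes
$\lambda_1\notin2R^*$ give the same components. These form a vector
$\bh\in\C^8$ of weight $13/2$, indexed by $(R^*/R)^3$. The values at
$z=0$ of the corresponding $\vt_\lambda$ form a vector $\bc$, which is
a multiple of $H^{\otimes3}\ba_3$ in genus 4. The entries of $\bc$
are, up to a common exponential factor, the values at one point of all
second order theta functions with period matrix $\omega$, each value
being taken twice. So $\bc$ vanishes nowhere. Its orders along the
four types are exactly $0,0,\frac1{16},0$, and those of $\bh$ are at
least $1,1,\frac9{16},\frac32$. Up to scalars, $\Gamma'$ acts on $\bc$
and $\bh$ by the same elements of $\O$.

Along types I and II we know more. There is a decomposition
$\C^8=E_+\oplus E_-$ in which the components of $\bc$ have orders
$0,\frac14$, and those of $\bh$ have orders at least $1,\frac54$. For
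type I it is given by the two values of $\lambda_4$, that is, by the
eigenspaces of $P_{[e_3,0]}$. For type II it is given by the
eigenspaces of $P_{[e_3,e_3]}$, as in the proof of theorem \ref{main}.
These are isotropic, so in $\phi_R|M_0$ the $E_-$ component of $\bh$
multiplies the theta functions of order $0$, and loses nothing from
the order $5/4$.

In both cases the bilinear form $P_x$ vanishes on $E_+\times E_+$ for
16 of the 28 odd $x$. (For type I these are the ones anticommuting
with $P_{[e_3,0]}$, and for type II the ones commuting with
$P_{[e_3,e_3]}$.) Hence the product
$\prod_{x\text{ odd}}\bh\cdot P_x\bc$, of weight 196, has order at
least 32 along types I and II, and at least $35/2$ along type III.
Since
$$
126\cdot32+128\cdot\tfrac{35}2=6272>255\cdot196/8,
$$
it vanishes. The factors are permuted transitively by $\Gamma'$, so
they all vanish. This means that $\bh\wedge\bc=0$, and so $\bh=k\bc$
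for a holomorphic form $k$ of weight 6. Its orders are at least
$1,1,\frac12,\frac32$, with sum $191\frac12>191\frac14$. Thus $k=0$,
and $\phi_{A_1}=0$.

Now $F$ has order at least $3/2$ along type I. The sum in lemma
\ref{slope} is at least $405+300+320>1023$, which exceeds the bound
since $s_5\ge7$. Hence $F=0$.
\end{proof}

\section{Non-existence of polynomial formulas}
We first record a consequence of (\ref{fourier}). Suppose that every
expression $T=\sum x\,{}^tx$ with non-zero $x\in\Z^g$ has exactly $g$
terms. Then $Y=0$ in all terms with exponent $T$, and the coefficient
of $q^T$ is a sum of the squares $(\det X)^2/g!$. In particular, for
$\beta=(1,\dots,1)$ the coefficient of $q^{1_g}$ in $J^\beta$ is
positive. Note also that $1_g$ is the only positive definite integral
matrix with ones on the diagonal.

\begin{thm}\label{second}
The form $J_g$ is a polynomial in the second order theta constants if
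and only if $g\le3$. For $g\ge4$ no positive power of $J_g$ is such a
polynomial.
\end{thm}
\begin{proof}
For $g\le3$, theorem \ref{main} expresses $J_g$ through squares of
theta constants, and these are quadratic in the $\T[\e]$.

Let $g\ge4$. Write $\tau$ in blocks of sizes 2 and $g-2$, with
off-diagonal block $Z$, and put
$\Omega=\p_{\tau_{13}}\p_{\tau_{24}}-\p_{\tau_{14}}\p_{\tau_{23}}$. On
functions even in $Z$, the map $F\mapsto\Omega F|_{Z=0}$ is a
derivation. The $\T[\e]$ are even in $Z$, and $\Omega$ kills them
because their exponents have rank at most one. So this derivation
kills all polynomials in the $\T[\e]$.

Suppose that a power of $J^\beta=\sum a(T)q^T$, where
$\beta=(1,\dots,1)$, is such a polynomial. Then so is the same power
of $J^\beta(\tau+B)$, for any integral symmetric $B$. This function is
even in $Z$. It is not identically zero on $Z=0$, as $a(1_g)\ne0$.
Hence $\Omega J^\beta(\tau+B)=0$ on $Z=0$. Varying $B$, we find that
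\begin{equation}\label{rel}
\sum(T_{13}T_{24}-T_{14}T_{23})\,a(T)=0,
\end{equation}
where $T$ has given diagonal blocks and a given off-diagonal block
modulo 2. Apply this to the class of
$$
T_0=\left(\begin{smallmatrix}2&-1&1&0\\-1&2&0&-1\\1&0&2&-1\\0&-1&-1&2
\end{smallmatrix}\right)\oplus1_{g-4}.
$$
The only positive definite matrices in this class are $T_0$ and its
image under $Z\mapsto-Z$. So (\ref{rel}) gives $a(T_0)=0$.

But $T_0={}^tXX$, where $X$ has the columns $e_1-e_2$, $e_2-e_3$,
$-e_2-e_3$, $e_3-e_4$, $e_5,\dots,e_g$, and all entries of $X\beta$
are odd. These columns span $D_4\oplus\Z^{g-4}$. Every embedding of
this lattice in a standard lattice $\Z^m$ uses exactly $g$
coordinates. Thus $a(T_0)>0$, a contradiction.
\end{proof}

\begin{thm}\label{first}
For $g\ge11$ the form $J_g$ is not a polynomial in theta constants.
\end{thm}
\begin{proof}
Write $\tau$ in blocks of sizes 1 and $g-1$, with first entry
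$\tau_1$. We study the Fourier--Jacobi coefficient of $q^S$, where $S$
is a Gram matrix of $A_{g-1}$ placed in the second block. The
off-diagonal block of $\tau$ is then a point $z$ of the hyperplane
$z_1+\dots+z_g=0$. The last $g-1$ entries of an integral vector define
a linear form $l\in A_{g-1}^*$ on this hyperplane.

The coefficient of a monomial in theta constants is a linear
combination of products $\prod_\nu\tc{a_\nu}{b_\nu}(\tau_1,l_\nu(z)/2)$
with $\sum l_\nu^2=2\sum z_i^2$. The Gram matrix of the $l_\nu$ is
twice a projection. Hence $|l_\nu|^2\le2$, and
$$
(l_\nu\cdot l_{\nu'})^2\le(2-|l_\nu|^2)(2-|l_{\nu'}|^2)\qquad(\nu\ne\nu').
$$
The first inequality leaves, up to sign, only the non-zero forms
$z_i$, $z_i+z_j$, $z_i-z_j$, of norms $1-\frac1g$, $2-\frac4g$, $2$.
By the second, a form $z_i\pm z_j$ can share an index only with
$z_i\mp z_j$. So the indices split into singletons and pairs. Let
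$d_i$ be the number of forms involving $z_i$. Evaluating at $e_i-e_j$
gives $d_i+d_j=4$ for $i,j$ in different parts, and so all $d_i=2$.
Thus a singleton contributes $z_i$ twice, and a pair contributes
$z_i+z_j$ and $z_i-z_j$.

By the addition formula, the coefficient is therefore a combination of
products $\prod_i\tc{c_i}{d_i'}(2\tau_1,z_i)$ with $c_i\in\frac12\Z$
and $d_i'\in\Z$. Here and below the scalars depend on $\tau_1$. Put
$\vt_{ab}(t)=\tc ab(2\tau_1,t)$ and
$$
\Xi(t)=\prod_i\vt_{00}(z_i+t),\qquad
\tilde\Xi(t)=\prod_i\vt_{10}(z_i+t)=e^{\pi ig(t+\tau_1/2)}\,\Xi(t+\tau_1).
$$
Under translation of $z$ by $A_{g-1}\otimes(\Z+2\tau_1\Z)$, all
$\Xi(t)$ acquire the same factor. Each of our products acquires this
factor times a character. The character is trivial only if all
$(c_i,d_i')$ agree modulo 2. In that case the product is a multiple of
$\Xi(t)$ with $t\in\Lambda=\frac12(\Z+\tau_1\Z)$.

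Now take $\beta=e_1$ in (\ref{fourier}). The non-zero forms defined by
the rows of $X$ and $Y$ are $\pm z_1,\dots,\pm z_g$, once each. A term
is invariant under real translations by $A_{g-1}$ only if these forms
lie all in $X$ or all in $Y$. After normalizing the signs of the rows
we then have
$\det(X+Y)\det(X-Y)=\pm((\sum x_i)^2-(\sum y_i)^2)$, where $x,y$ are
the first columns. So these terms add up to a non-zero multiple of
\begin{equation}\label{func}
\vt_{00}(0)^g\,\tilde\Xi''(0)+(-1)^g\vt_{10}(0)^g\,\Xi''(0),
\end{equation}
plus a combination of $\Xi(0)$ and $\Xi(\tau_1)$. If $J^\beta$ were a
polynomial in theta constants, then comparing the parts with trivial
character would show that (\ref{func}) is a combination of the
$\Xi(t)$, $t\in\Lambda$, identically in $z$.

The function $\tc11(\tau_1,2t)$ has the automorphy factor of
$\vt_{00}(t)^8$. By Abel's theorem we can choose $z$ so that $\Xi(t)$
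is a non-zero multiple of
$$
\tc11(\tau_1,2t)\,\vt_{01}(t)\vt_{10}(t)\vt_{11}(t)\,\vt_{00}(t)^{g-11}.
$$
This vanishes on $\Lambda$, so (\ref{func}) must vanish. Up to a root
of unity, $\tilde\Xi$ is obtained by exchanging $\vt_{00}$ with
$\vt_{10}$ and $\vt_{01}$ with $\vt_{11}$. Both functions have a zero
of order exactly two at $t=0$. So (\ref{func}) is a non-zero multiple
of $\vt_{00}(0)^{12}+\zeta\vt_{10}(0)^{12}$, with $\zeta$ a root of
unity. This is not zero for ${\rm Im}\,\tau_1$ large.
\end{proof}

\begin{thm}\label{level}
For every $g$ some positive power of $J_g$ is a polynomial in theta
constants. If $k\ge1$ and $g\ge8kN^2$, then $J_g^k$ is not a
polynomial in the theta constants of denominator $N$.
\end{thm}
\begin{proof}
By theorems of Igusa \cite{igbook,ig81} (see also \cite{fsm}), the
ring of modular forms for $\Gamma_g(4,8)$ is finite over the subring
generated by products of two theta constants. Moreover, the associated
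map is injective on the Satake compactification and is an embedding
away from the boundary. So the zero set of the conductor lies in the
boundary. As $J_g$ is a cusp form, a power of it lies in the conductor
by the Nullstellensatz.

For the second claim let $p=N^2-1$ and
$L=\{x\in\Z^g:\sum_j jx_j\equiv0\bmod p\}$, a sublattice of index $p$.
A non-integral vector of $L^*$ is congruent modulo $\Z^g$ to
$\frac cd(1,2,\dots,g)$, with $\frac cd$ in lowest terms, $d\mid p$
and $d\ge3$. Any $p$ consecutive coordinates contribute at least
$p(d^2-1)/(12d^2)\ge2p/27$ to its norm. So the norm exceeds
$\frac2{27}(g-N^2)>kN^2/2$.

Since $p\equiv-1\bmod N^2$ and $SL(g,\Z)$ maps onto
$SL(g,\Z/N^2\Z)$, the lattice $L$ has a basis matrix
$U\equiv1_g\bmod N^2$. Let $s\le kN^2/2$, and let $Z$ be an integral
matrix with ${}^tZZ=s\,{}^tUU$. The rows of $ZU^{-1}$ lie in $L^*$ and
have norm at most $s$, so they are integral. Thus $Z_0\mapsto Z_0U$ is
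a bijection between the representations of $s1_g$ and of $s\,{}^tUU$
by sums of squares, and it preserves residues modulo $N^2$.

The coefficient of $q^T$ in a monomial in theta constants of
denominator $N$ is a sum, over the $Z$ with ${}^tZZ=N^2T/2$, of a
function of $Z$ modulo $N^2$. So every polynomial in them has equal
coefficients at $k1_g$ and at $k\,{}^tUU$. On the other hand, by
(\ref{fourier}) and the bijection for $s=k$, the coefficient of
$(J^\beta)^k$ at $k\,{}^tUU$ is $(\det U)^{2k}=p^{2k}$ times its
coefficient at $k1_g$. For $\beta=(1,\dots,1)$ the latter is
$a(1_g)^k\ne0$.
\end{proof}

\end{document}
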